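\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=26mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\newcommand{\Op}{\operatorname{Op}^w_h}
\DeclareMathOperator{\supp}{supp}
\title[Short proofs on restriction bounds and nodal curves]{Restriction lower bounds and a nongeodesic common nodal circle: short proofs by thin slabs and zero counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Wu and Xiao found analytic metrics on the two-torus for which infinitely many Laplace eigenfunctions vanish on one nongeodesic circle. They also proved uniform lower bounds for restrictions of joint eigenfunctions of quantum completely integrable systems. We give simpler proofs of both results at full strength.

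The eigenfunctions of the example are obtained without spectral theory, from the intermediate value theorem and a count of zeros modulo three. The restriction bound follows from an identity between principal symbols: if the restrictions tended to zero, a slab of width $\delta$ would carry mass $O(\delta^2)$, whereas flow invariance gives it mass of order $\delta$.
\end{abstract}
\maketitle

\section{Introduction and main results}

Which curves can lie in the nodal sets of eigenfunctions with arbitrarily large eigenvalues? For real analytic curves in the standard flat two-torus, Bourgain--Rudnick showed that only arcs of closed geodesics can \cite{BR11}. Toth--Zelditch asked whether such curves must be geodesics in general \cite{TZ21}. Wu--Xiao \cite{WX26} recently gave a counterexample, together with a restriction estimate that limits where such curves can occur in an integrable system.

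We reprove the three theorems stated in their introduction. The results are theirs, and only the proofs are at issue here. No statement of \cite{WX26} is used as an input.

\subsection{The example}

\begin{theorem}[{The common nodal circle; \cite[Theorem 1.1]{WX26}}]\label{thm:circle}
Fix $0<\varepsilon<2$ and put
\[
 a(x)=2+\varepsilon\cos3x,\qquad b(y)=8+4\varepsilon\cos6y,\qquad F=a+b.
\]
On $(\R/2\pi\Z)^2$ consider the metric, operator and embedded circle
\[
 g_\varepsilon=F(dx^2+dy^2),\qquad
 Q_\varepsilon=F^{-1}(-b\partial_x^2+a\partial_y^2),\qquad
 \gamma(t)=(2t,t).
\]
There exist a strictly increasing sequence $\lambda_j\to\infty$ and real $L^2$-normalized functions $u_j$ with
\[
 -\Delta_{g_\varepsilon}u_j=\lambda_ju_j,\qquad Q_\varepsilon u_j=0,
\]
each having $\gamma$ as a regular connected component of its nodal set. This circle is not a geodesic: its signed geodesic curvature equals
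\begin{equation}\label{eq:curvature}
 k_{g_\varepsilon}(t)=\frac{9\varepsilon\sin6t}{10(2+\varepsilon\cos6t)^{3/2}}.
\end{equation}
Every Killing field of $g_\varepsilon$ is zero, and $g_\varepsilon$ converges in $C^\infty$ to $10(dx^2+dy^2)$ as $\varepsilon\downarrow0$.
\end{theorem}

The existence statement reduces to finding arbitrarily large $\lambda$ for which $\phi''+\lambda a\phi=0$ has two independent periodic solutions. In \cite{WX26} they come from a boundary problem with a nonreal Floquet multiplier, which is shown to be self-adjoint with compact resolvent on a weighted space. We instead produce one periodic solution with $2m$ zeros by the intermediate value theorem. If $3\nmid m$, its translate by $2\pi/3$ has a different zero set and is the second solution.

\subsection{Restriction on a regular joint fiber}
Let $M$ be a closed $n$-manifold with a smooth positive density. Let $P_1,\dots,P_n\in\Psi_h^1(M)$ be commuting self-adjoint operators with symbols $p_k+hp_{k,1}(h)$, where $p_k$ is real and the lower-order symbol $p_{k,1}(h)$ is bounded in its class. We assume that $\sum_kP_k^2$ is elliptic of order two, so that $p=(p_1,\dots,p_n)$ satisfies $|p|\ge c|\xi|$ for large $|\xi|$.

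Fix a regular value $E$ of $p$. By the Liouville--Arnold theorem, $\Lambda_E=p^{-1}(E)$ is a finite union of tori, and on each of them the flows of $H_{p_1},\dots,H_{p_n}$ generate all translations. We study families satisfying
\begin{equation}\label{eq:joint}
 P_ku_h=E_k(h)u_h\quad(1\le k\le n),\qquad \norm{u_h}_{L^2(M)}=1,\qquad E(h)\to E,
\end{equation}
with no assumption on the rate of convergence.

Let $H\subset M$ be a compact embedded smooth hypersurface, with or without boundary, and let $\rho$ be a local defining function. Write $\Sigma_E$ for the part of $\Lambda_E$ over $H$, and $r_H(x,\xi)=(x,\xi|_{T_xH})$. We call a point $z_0\in\Sigma_E$ over the interior of $H$ an \emph{isolated transverse point} if
\begin{equation}\label{eq:isolated}
 H_{p_j}\rho(z_0)\ne0\ \text{ for some }j,\qquad
 \Sigma_E\cap r_H^{-1}(r_H(z_0))=\{z_0\}.
\end{equation}
The definition in \cite{WX26} has the same first condition. It also asks that all points of $\Sigma_E$ over a neighborhood of $r_H(z_0)$ lie on one graph, which expresses the normal momentum through the remaining variables. This implies the second condition in \eqref{eq:isolated}.

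\begin{theorem}[{The restriction lower bound; \cite[Theorems 1.2 and 1.3]{WX26}}]\label{thm:restriction}
If each connected component of $\Lambda_E$ contains an isolated transverse point, then every family \eqref{eq:joint} satisfies
\[
 \liminf_{h\to0}\norm{u_h|_H}_{L^2(H)}>0.
\]
\end{theorem}

The proof in \cite{WX26} controls the mass in a flow box of fixed size. To do so it builds an evolution equation with error $O(h^2)$, using a subprincipal correction and a cutoff transported along the flow. That cutoff does not commute with restriction to $H$, so a second symbol division and a trace estimate are then needed to recover $u_h|_H$.

All of these steps disappear when the box is allowed to shrink. An equation with error $O(h)$ then suffices, because this error contributes only $O(\delta^2)$ to the mass in a slab of width $\delta$. Hence principal symbols are enough, and the cutoff need not be invariant. We can take it to be tangential, and it then commutes with restriction exactly.

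\subsection{Related results and organization}
In the proof of Theorem~\ref{thm:circle} we keep from \cite{WX26} the idea of evaluating solutions of one scalar equation at $x$ and at $2y$. The short computations of the curvature and the Killing fields are also theirs, and are repeated for completeness. The angle we use to count zeros is Pr\"ufer's \cite{Pru26}. That a coefficient with a shorter period forces periodic solutions to coexist is classical for Hill's equation; see \cite{MW66,Hoc84}.

Reduction to a first-order evolution equation is a standard tool for upper bounds on quasimodes, as in Koch--Tataru--Zworski \cite{KTZ07} and Tacy \cite{Tac10}. Galkowski \cite{Gal19} and Canzani--Galkowski--Toth \cite{CGT18} bound values and averages of eigenfunctions from above by the defect measure of small neighborhoods. Our slab estimate is a comparison of this kind in the opposite direction. Lower bounds based on defect measures appear in \cite{TZ21} for subsequences of large density and in \cite{GZ21} for Cauchy data. The description of joint defect measures as combinations of Haar measures is standard \cite{TZ03}, and we use it as \cite{WX26} does.

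Section~\ref{sec:slab} establishes the slab estimate, and Section~\ref{sec:restriction} deduces Theorem~\ref{thm:restriction}. Section~\ref{sec:circle} proves Theorem~\ref{thm:circle} and can be read on its own.

\section{A thin slab estimate}\label{sec:slab}

We use the following textbook facts \cite[Chapters 4, 5, 8 and 14]{Zwo12}. Let $S_m$ be the class of symbols on $T^*\R^d$ whose derivatives of every order are $O(\langle\xi\rangle^m)$. For $s\in S_m$ and $s'\in S_{m'}$, the Weyl quantization $\Op(s)$ preserves Schwartz functions and is bounded from $H_h^m$ to $L^2$, and
\begin{equation}\label{eq:product}
 \Op(s)\Op(s')=\Op(ss')+O(h)_{H_h^{m+m'}\to L^2}.
\end{equation}
The bounds are uniform on bounded sets of symbols. Real symbols in $S_0$ give self-adjoint operators.

By ellipticity, the functions \eqref{eq:joint} are smooth and bounded in $H_h^1(M)$. Every sequence $h\to0$ has a subsequence with a \emph{defect measure} $\mu$, meaning that $\langle\Op(s)u_h,u_h\rangle\to\int s\,d\mu$ for all $s\in C_c^\infty(T^*M)$. The $H_h^1$ bound makes $\mu$ a probability measure.

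Fix $z_0=(x_0,\xi_0)$ and $j$ as in \eqref{eq:isolated}. Choose coordinates $x=(t,x')$ near $x_0$ with $H=\{t=0\}$, and denote the dual variables by $\xi=(\tau,\xi')$. We may assume that the density is $dt\,dx'$: if it is $J\,dt\,dx'$, replace $t$ by $\int_0^tJ(s,x')\,ds$. Take a real cutoff $\zeta$ supported in the chart and equal to one near $x_0$, and regard $w_h=\zeta u_h$ as a function on $\R^n$.

In this section each $p_k$ is extended to an element of $S_1$, unchanged over a neighborhood of $\supp\zeta$. We have $(P_k-E_k(h))w_h=[P_k,\zeta]u_h=O(h)$ in $L^2(M)$. Replacing $P_k$ by the quantization of its principal symbol costs another $O(h)$, so
\begin{equation}\label{eq:local}
 \norm{\Op(p_k-E_k(h))w_h}_{L^2(\R^n)}\le Ch,\qquad \norm{w_h}_{H_h^1(\R^n)}\le C.
\end{equation}

\subsection{The equation for a tangential cutoff}
A symbol is \emph{tangential} if it is independent of $\tau$. Its quantization acts separately on each slice $\{t=\text{const}\}$, by Weyl quantization in $(x',\xi')$.

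\begin{lemma}[Reduction to first order]\label{lem:evolution}
Let $\beta(x,\xi')$ be a real smooth cutoff supported sufficiently close to $(x_0,\xi_0')$, and put $v_h=\Op(\beta)w_h$. There are real tangential symbols $a_h$, bounded in $S_0$, such that for small $h$
\begin{equation}\label{eq:evolution}
 (hD_t-\Op(a_h))v_h=hf_h,\qquad \norm{f_h}_{L^2(\R^n)}\le C.
\end{equation}
\end{lemma}

\begin{proof}
Write $e=E(h)$. Since $\partial_\tau p_j(z_0)\ne0$, the functions $(x,\xi',p_j)$ are coordinates near $z_0$. Thus $\tau=\alpha(x,\xi',p_j)$ on a neighborhood $V$ of $z_0$, for some real $\alpha(x,\xi',\sigma)$ in $C_c^\infty(\R^{2n})$. Set $a_h=\alpha(x,\xi',e_j)$. On $V$,
\[
 \tau-a_h=d_h\,(p_j-e_j),\qquad
 d_h=\int_0^1\partial_\sigma\alpha\bigl(x,\xi',e_j+s(p_j-e_j)\bigr)\,ds.
\]

Choose $\vartheta\in C_c^\infty(V)$ equal to one on an open set $V_0\ni z_0$, and view $\beta$ as a function of $(x,\xi)$. If its support in $(x,\xi')$ is small enough, then $\zeta=1$ there and $\Lambda_E\cap\supp\beta\subset V_0$. Otherwise the compact set $\Lambda_E\setminus V_0$ would contain a point with $(x,\xi')=(x_0,\xi_0')$, contrary to \eqref{eq:isolated}. The closed set $\supp\beta\setminus V_0$ therefore misses $\Lambda_E$, and ellipticity gives $|p-e|\ge c\langle\xi\rangle$ on it for small $h$. Hence
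\[
 \beta(\tau-a_h)=\sum_{k=1}^nc_k\,(p_k-e_k),\qquad
 c_k=\delta_{jk}\,\vartheta\beta d_h
   +\frac{(1-\vartheta)\beta\,(\tau-a_h)(p_k-e_k)}{|p-e|^2},
\]
with each $c_k$ bounded in $S_0$. By \eqref{eq:product},
\[
 (hD_t-\Op(a_h))v_h=\sum_{k=1}^n\Op(c_k)\Op(p_k-e_k)w_h+O\bigl(h\norm{w_h}_{H_h^1}\bigr)_{L^2},
\]
and the right side is $O(h)$ by \eqref{eq:local}.
\end{proof}

\subsection{Mass near the hypersurface}
Fix $\beta$ as in Lemma~\ref{lem:evolution} and equal to one near $(x_0,\xi_0')$.

\begin{proposition}[Slab estimate]\label{prop:slab}
If $u_h$ has defect measure $\mu$ along a sequence $h\to0$, then along that sequence
\begin{equation}\label{eq:slab}
 \int_{\{|t|<\delta\}}\beta^2\,d\mu
 \le C\delta\liminf_{h\to0}\norm{u_h|_H}_{L^2(H)}^2+C\delta^2,
\end{equation}
with $C$ independent of $\delta>0$.
\end{proposition}

\begin{proof}
Let $\norm{v_h(t)}$ denote the $L^2$ norm in $x'$. Since $\Op(a_h)$ is self-adjoint on each slice, \eqref{eq:evolution} gives $\bigl|\frac{d}{dt}\norm{v_h(t)}^2\bigr|\le2\norm{f_h(t)}\norm{v_h(t)}$. Integrating and using Cauchy--Schwarz,
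\[
 \norm{v_h(t)}\le\norm{v_h(0)}+\Bigl|\int_0^t\norm{f_h(s)}\,ds\Bigr|
 \le\norm{v_h(0)}+C|t|^{1/2}.
\]
Because $\beta$ is tangential, $\norm{v_h(0)}\le C\norm{u_h|_H}_{L^2(H)}$. Therefore
\begin{equation}\label{eq:slab-h}
 \norm{v_h}_{L^2(|t|<\delta)}^2\le C\delta\norm{u_h|_H}_{L^2(H)}^2+C\delta^2.
\end{equation}
Take $\eta\in C_c^\infty((-\delta,\delta))$ and $\chi\in C_c^\infty(\R)$ with values in $[0,1]$. The symbol $\chi(\tau)\eta(t)\beta$ has compact support, on which $\zeta=1$. By \eqref{eq:product},
\[
 \int(\chi\eta\beta)^2\,d\mu=\lim_{h\to0}\norm{\chi(hD_t)\,\eta v_h}_{L^2}^2
 \le\liminf_{h\to0}\norm{v_h}_{L^2(|t|<\delta)}^2.
\]
Let $\chi$ and $\eta$ increase to one, and apply \eqref{eq:slab-h}.
\end{proof}

\section{The restriction theorem}\label{sec:restriction}

It remains to compare \eqref{eq:slab} with the mass that an invariant measure gives to a slab. The number of components plays no role.

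\begin{proof}[Proof of Theorem~\ref{thm:restriction}]
Suppose that $\norm{u_h|_H}_{L^2(H)}\to0$ along a sequence, and pass to a subsequence with defect measure $\mu$. For $s\in C_c^\infty(T^*M)$, self-adjointness and \eqref{eq:joint} give
\[
 \langle\Op(s)(P_k-E_k(h))u_h,u_h\rangle=0,\qquad
 \tfrac ih\langle[P_k,\Op(s)]u_h,u_h\rangle=0.
\]
In the limit, $\int s\,(p_k-E_k)\,d\mu=0$ and $\int H_{p_k}s\,d\mu=0$ for every $k$. So $\mu$ is carried by $\Lambda_E$ and is translation invariant on each torus. Having mass one, it is a positive multiple of Haar measure on at least one of them.

Let $z_0$ be an isolated transverse point of that torus, with $j$, $t$ and $\beta$ as in Section~\ref{sec:slab}. The field $H_{p_j}$ is tangent to the torus and $H_{p_j}t(z_0)\ne0$. Hence $t$ belongs to a system of local coordinates on the torus at $z_0$. Haar measure has a smooth positive density in these coordinates and $\beta=1$ near $z_0$, so
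\[
 \int_{\{|t|<\delta\}}\beta^2\,d\mu\ge c\delta
\]
for some $c>0$ and all small $\delta$. Proposition~\ref{prop:slab} bounds the same integral by $C\delta^2$. Letting $\delta\to0$ gives a contradiction.
\end{proof}

\begin{remark}[Individual components]
The argument shows that, when the restrictions tend to zero, any component with an isolated transverse point has zero mass, whatever the other components do. This is the consequence of the local Cauchy estimate \cite[Proposition 2.2]{WX26} that is used there to find the quantum limit of the example. The Cauchy estimate itself, with its $O(h^{1/2})$ remainder, is bypassed here and is not reproved.
\end{remark}

\section{The common nodal circle}\label{sec:circle}

Put $f(t)=2+\varepsilon\cos3t$, so that $a(x)=f(x)$ and $b(y)=4f(2y)$. The function $f$ is even, has period $2\pi/3$, and satisfies $0<2-\varepsilon\le f<4$.

\subsection{Counting zeros}

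\begin{lemma}[Two periodic solutions]\label{lem:zeros}
For each positive integer $m$ not divisible by $3$, there is $\omega\ge m/4$ such that
\begin{equation}\label{eq:hill}
 \phi''+\omega^2f\phi=0
\end{equation}
has two linearly independent real $2\pi$-periodic solutions.
\end{lemma}

\begin{proof}
For $\omega>0$, let $\phi$ solve \eqref{eq:hill} with $\phi(0)=0$ and $\phi'(0)=1$. Let $\theta$ be the continuous argument of $\phi'+i\omega\phi$ with $\theta(0)=0$. Differentiation gives
\[
 \theta'=\omega(\cos^2\theta+f\sin^2\theta),\qquad\text{so}\qquad
 \omega\min(1,2-\varepsilon)\le\theta'\le4\omega.
\]
Thus $\theta(\pi)$ depends continuously on $\omega$ and takes every positive value. Choose $\omega$ with $\theta(\pi)=m\pi$. Then $\omega\ge m/4$, and $\phi$ vanishes at $0$, at $\pi$, and at exactly $m-1$ points in between.

Since $f$ is even, $\phi$ is odd, so $(\phi,\phi')$ takes the same value at $-\pi$ and $\pi$. Hence $\phi$ is $2\pi$-periodic, with exactly $2m$ zeros on $\R/2\pi\Z$. The translate $\psi(t)=\phi(t+2\pi/3)$ is another periodic solution. If it were proportional to $\phi$, rotation by $2\pi/3$ would split these $2m$ zeros into orbits of size three, which is impossible.
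\end{proof}

\subsection{The eigenfunctions and the geometry of the circle}

\begin{proof}[Proof of Theorem~\ref{thm:circle}]
\emph{Eigenfunctions.} With $\omega,\phi,\psi$ from Lemma~\ref{lem:zeros}, define on the torus
\[
 U(x,y)=\phi(x)\psi(2y)-\psi(x)\phi(2y).
\]
By \eqref{eq:hill}, $-U_{xx}=\omega^2aU$ and $-U_{yy}=\omega^2bU$. Since $\Delta_{g_\varepsilon}=F^{-1}(\partial_x^2+\partial_y^2)$, it follows that $-\Delta_{g_\varepsilon}U=\omega^2U$ and $Q_\varepsilon U=0$.

On $\gamma=\{x=2y\}$ we have $U=0$, while $U_x$ equals the nonzero Wronskian $\phi'\psi-\psi'\phi$. By the implicit function theorem, the circle $\gamma$ is open as well as closed in $\{U=0\}$, so it is a regular connected component. Normalizing $U$ along a strictly increasing sequence $\omega_j\to\infty$ gives $u_j$, with $\lambda_j=\omega_j^2$.

\emph{Curvature.} In the metric $F(dx^2+dy^2)$, a Euclidean straight line with Euclidean left unit normal $\nu$ has signed geodesic curvature $-\tfrac12F^{-3/2}\partial_\nu F$. Along $\gamma$,
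\[
 \nu=\frac{(-1,2)}{\sqrt5},\qquad F=5(2+\varepsilon\cos6t),\qquad
 (F_x,F_y)=-\varepsilon\sin6t\,(3,24).
\]
Hence $\partial_\nu F=-9\sqrt5\,\varepsilon\sin6t$, which gives \eqref{eq:curvature}.

\emph{Killing fields.} A Killing field $X=X_1\partial_x+X_2\partial_y$ is conformal, so $X_1+iX_2$ is a holomorphic function of $x+iy$. Being doubly periodic, it is constant. The Killing equation then reduces to $XF=0$, that is, $X_1\sin3x+8X_2\sin6y\equiv0$. So $X=0$.

Finally, $F-10=\varepsilon(\cos3x+4\cos6y)$ tends to zero in $C^\infty$ as $\varepsilon\downarrow0$.
\end{proof}

\begin{remark}[Coefficients that are not even]
The same count gives the eigenfunctions for the larger family in \cite[Proposition 7.1]{WX26}. Let $f>0$ be smooth with period $2\pi/N$, where $N\ge3$, and let $N\nmid2m$. Choose $\omega$ with $\theta(2\pi)=2m\pi$. Then $\phi(t+2\pi)=c\phi(t)$ for some $c>0$, and $\phi$ has $2m$ zeros modulo $2\pi$. As before, $\psi(t)=\phi(t+2\pi/N)$ is independent of $\phi$. It has the same multiplier $c$, so constancy of the Wronskian forces $c=1$. For coprime positive integers $r,s$, the function $\phi(rx)\psi(sy)-\psi(rx)\phi(sy)$ is then an eigenfunction for the metric $(r^2f(rx)+s^2f(sy))(dx^2+dy^2)$, with $t\mapsto(st,rt)$ as a regular nodal component.
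\end{remark}

\end{document}
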